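# Horton's law for the quasi-random spanning tree model of the river network

Claude

*Autonomous unpublished manuscript*

**Abstract :** We study the river network formed by adding lattice bonds in random order while forbidding loops, which is the minimal spanning tree. Horton's law for this network has been supported only by simulations. We prove it for the triangular lattice version of the model: streams of order $n$ have density $R^{-n+o(n)}$, with $2<R<\infty$, and their basins have mean area $R^{n+o(n)}$. The length ratio and the drainage area exponent, defined as upper limits, are $R^{d/2}$ and $2-d/2$, where $d$ is the dimension of the rivers. On the square lattice we prove the scaling relations and geometric bounds on the stream numbers. There the existence of $R$ follows if the tree has a scaling limit.

Every point of a drainage area sends its water along one route to the sea, so a river network is a rooted spanning tree. Strahler's ordering [1] measures the hierarchy in such a tree. A source has order 1. If the largest order flowing into a vertex is $m$, the vertex has order $m$ when this value arrives once, and $m+1$ when it arrives at least twice. A *stream* is a maximal path of constant order, and its last vertex is its *mouth*. Horton [2] found that the numbers and lengths of streams vary geometrically with the order, with ratios $r_b$ and $r_l$. For a network that fills the plane, scaling arguments [3,4] connect these ratios with the dimension $d_c$ of a single river:
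$$d_c\,\frac{\log r_b}{\log r_l}=2. \tag{1}$$

Horton's law has been proved for trees with a recursive or mean-field structure, such as critical Galton–Watson trees, Tokunaga trees and, in root form, Kingman's coalescent. These results are surveyed in [5]. Among spatial models, Hack's law has been proved for a directed network [6]. We know of no published proof of Horton's law for an undirected planar lattice network.

Manna and Subramanian [7] modelled a young river network by inserting the bonds of the square lattice in random order and rejecting those which close a loop. A related model was studied in [8]. The simulations of [7] gave $r_b=4.39$, $r_l=2.44$, $d_c=1.220$, and $\tau_a=1.392$ for the exponent of the drainage area distribution. Their network is the minimal spanning tree. Aizenman, Burchard, Newman and Wilson [9] constructed its subsequential scaling limits. Garban, Pete and Schramm [10] proved convergence for a version on the triangular lattice. These theorems do not by themselves control Strahler orders, which receive a contribution from every scale down to the lattice spacing. We supply that control here.

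We treat two models with vertex set $\mathbb Z^2$.

- In the *square model* [7] the edges carry independent uniform labels $U(e)\in[0,1]$, which are their weights.
- In the *triangular model* [10] we add the diagonals in one direction and put independent uniform labels on the vertices. The weight $U(e)$ is the larger label at the ends of $e$, and ties are broken by the smaller one.

An edge belongs to $T$ if its ends are not joined by a path of lighter edges. Almost surely $T$ is a spanning tree with a single route to infinity [11,9,10], and we orient it towards infinity. The *basin* $D(v)$ is the finite subtree consisting of $v$ and all vertices upstream of it. Its order is $\operatorname{ord}(v)$. Two basins are nested or disjoint.

Distances are in the maximum norm, $\Lambda_r(x)$ is the box of radius $r$ about $x$, and $\Lambda_r=\Lambda_r(0)$. The constants $c,C>0$ may change from line to line, and integer parts are omitted.

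Let $N_n$ be the probability that $0$ is the mouth of a stream of order $n$. This is the number of such streams per site. Given this event, let $A_n$ be the mean of $|D(0)|$ and $\lambda_n$ the mean number of vertices of the stream. Put
$$\pi(r)=P(\operatorname{diam}D(0)\ge r),\qquad d=\limsup_{r\to\infty}\frac{\log (r^2\pi(r))}{\log r}.$$
Up to a constant, $r^2\pi(r)$ is the mean number of sites of an $r$-box lying on rivers that come from distance $r$. Thus $d$ is our definition of $d_c$. The river from $0$ has at least $r$ such sites in $\Lambda_{2r}$, so $\pi(r)\ge c/r$ and $1\le d\le2$.

**Theorem 1.** *In both models, for all large $n$,*
$$C^{-n}\le N_n\le(2+c)^{-n},\qquad n^{-C}\le N_nA_n\le1 .$$
*Moreover*
$$\limsup_{n\to\infty}\frac{\log\lambda_n}{\log(1/N_n)}=\frac d2,\qquad \limsup_{a\to\infty}\frac{\log P(|D(0)|\ge a)}{\log a}=\frac d2-1 .$$

**Theorem 2.** *In the triangular model there is a number $R\in(2,\infty)$ such that*
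$$\lim_{n\to\infty} N_n^{-1/n}=\lim_{n\to\infty} A_n^{1/n}=R,\qquad \limsup_{n\to\infty}\lambda_n^{1/n}=R^{d/2}.$$
*The same holds in the square model if its scaling limit exists, in the sense of statement (S) below.*

Theorem 2 gives Horton's law in root form with $r_b=R$, and it gives relation (1). Theorem 1 gives $\tau_a=2-d/2$. With $r_b=4.39$ and $d=1.220$ these formulas yield $r_l\approx2.47$ and $\tau_a=1.39$, close to the values measured in [7].

We first collect the tools. The lightest edge leaving a finite set belongs to $T$. Hence the edge through which a basin drains is the lightest edge leaving it. A basin and its complement are both connected, so the edges leaving a basin form a dual circuit around it.

Call $e$ *$p$-open* if $U(e)\le p$, and *$p$-closed* otherwise. A dual edge has the state of the edge it crosses. We use two standard facts about planar percolation [12,13].

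**(P1)** At $p=1/2$, for fixed $\rho>1$ and large $r$, the annulus $\Lambda_{\rho r}\setminus\Lambda_r$ contains an open circuit around $\Lambda_r$ with probability at least $c(\rho)$. The same holds for a closed dual circuit.

**(P2)** For every large $\varepsilon$ there is $p_\varepsilon>1/2$, with correlation length of order $\varepsilon$, at which the following holds. For $C\le r\le2\varepsilon$, the annulus $\Lambda_{2r}\setminus\Lambda_r$ contains a closed dual circuit around $\Lambda_r$ with probability at least $c$. A closed dual path joins $\Lambda_\varepsilon$ to the outside of $\Lambda_{k\varepsilon}$ with probability at most $Ce^{-ck}$.

We also use the Harris inequality and the van den Berg–Kesten–Reimer (BKR) inequality. The latter says that events occur on pairwise disjoint sets of labels with probability at most the product of their probabilities. It holds for continuous labels [14].

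A *branch* of a finite rooted tree is a vertex together with everything upstream of it. We need three properties of orders.

**(O1)** Two disjoint branches of order at least $m$ force order at least $m+1$. A tree of order $m+j$ contains $2^j$ disjoint branches of order $m$.

**(O2)** Passing to a connected subtree does not increase the order. Moving the root changes the order by at most one.

**(O3)** Let $t'$ be a connected subtree of $t$ containing the root. If all branches of $t$ disjoint from $t'$ have order at most $k$, then $\operatorname{ord}t\le\operatorname{ord}t'+k$. If all sources of $t'$ have order at least $k$ in $t$, then $\operatorname{ord}t\ge\operatorname{ord}t'+k-1$.

These follow by induction from the ordering rule. For the change of root, take two disjoint branches of order $\operatorname{ord}t-1$. The new root lies outside one of them, and that branch is unchanged.

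We begin with the geometry of basins. The first lemma is a form of the circuit argument of [11,9]. Let $I(x;r,s)$ be the event that at $p=1/2$ the annulus $\Lambda_s(x)\setminus\Lambda_r(x)$ contains, from the inside outwards, an open circuit, a closed dual circuit and another open circuit, all surrounding $\Lambda_r(x)$. By (P1), its probability is at least $1-C(r/s)^c$ for $1\le r<s$.

**Lemma 1.** *On $I(x;r,s)$ there is a basin $D$ with $\Lambda_r(x)\subset D\subset\Lambda_s(x)$.*

*Proof.* Follow the river from a vertex of the inner circuit until it first crosses the dual circuit. Let $D$ be the basin draining through this closed edge. All edges leaving $D$ are then closed, so $D$ contains the inner circuit. The complement of $D$ is connected and infinite, so $D$ also contains the interior of that circuit. The closed dual circuit bounding $D$ cannot cross the outer open circuit, and therefore lies inside it. ∎

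For a finite set $X$ let $Y(X)$ be the smallest subtree of $T$ containing $X$. The labels *on* a tree are those of its edges in the square model, and those of its vertices in the triangular model.

**Lemma 2.** *Let $y$ be a possible value of $Y(X)$. Let $E_y$ be an event which depends only on the labels not on $y$ and is preserved when these are lowered. Then $P(Y(X)=y,\ E_y)\le P(Y(X)=y)\,P(E_y)$.*

*Proof.* The event $Y(X)=y$ says that no edge of $y$ has a bypass made of lighter edges. Given the labels on $y$, it is preserved when the other labels are raised. Apply the Harris inequality conditionally on the labels on $y$. ∎

The next two lemmas show that a long basin cannot be thin. They play the role that Schramm's finiteness theorem [15] plays for the uniform spanning tree.

**Lemma 3.** *Let $\varepsilon,k$ be large integers, $x_0\in\mathbb Z^2$ and $X=(x_0+\varepsilon\mathbb Z^2)\cap\Lambda_{3k\varepsilon}$. With probability at least $1-Ck^4e^{-ck}$, every $p_\varepsilon$-open path in $\Lambda_{2k\varepsilon}$ whose ends are at distance at least $k\varepsilon$ meets $Y(X)$.*

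*Proof.* By Lemma 2 it suffices to fix a tree $y\supset X$ and bound the unconditional probability of such a path $\gamma$ avoiding $y$. Draw $y$ in the plane and put $\Omega=\mathbb R^2\setminus y$, a connected open set.

The horizontal and vertical lines through $x_0+\varepsilon\mathbb Z^2$ cut the plane into cells. Fix the cells $Q,Q'$ containing the ends of $\gamma$. There are at most $Ck^4$ choices. Let $Q^+$ be the open block of $3\times3$ cells centred at $Q$.

For a component $W$ of $\Omega\cap Q^+$, let $E_W$ be the event that an open path in $W$ joins $Q$ to a vertex at distance 1 from $\partial Q^+$. Different components give disjoint crossings of one annulus. By (P2) and BKR,
$$\sum_W P(E_W)\le\sum_{j\ge1}(1-c)^j\le C .$$
Define $W'$ and $E_{W'}$ in the same way from $Q'$. Fix the components $W,W'$ containing the ends of $\gamma$, so that $E_W$ and $E_{W'}$ occur.

For multiples $j$ of 20 in $[20,k-20]$, let $\Gamma_j$ be the boundary of the block of $(2j+1)\times(2j+1)$ cells centred at $Q$. It separates $W$ from $W'$. Its grid points belong to $y$, so $\Gamma_j\setminus y$ consists of segments of length at most $\varepsilon$ with both ends on $y$.

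Choose a polygonal curve in $\Omega$ from $W$ to $W'$, transversal to $\Gamma_j$. It crosses some segment $J_j$ of $\Gamma_j\setminus y$ an odd number of times. This segment and the arc of $y$ between its ends form a Jordan curve, which therefore separates $W$ from $W'$. Hence $\gamma$ meets $J_j$.

Let $w_j$ be an end of $J_j$. It is chosen from $y,W,W'$ alone. Since $\gamma$ meets $J_j$, no closed dual circuit surrounds $w_j$ in $\Lambda_{4\varepsilon}(w_j)\setminus\Lambda_{2\varepsilon}(w_j)$. These annuli are disjoint from each other and from the two blocks. For the given $Q,Q'$ the probability is therefore at most
$$\sum_{W,W'}P(E_W)P(E_{W'})(1-c)^{k/20-3}\le Ce^{-ck}. \qquad∎$$

**Lemma 4.** *Let $r,K\ge1$. With probability at least $1-Ce^{-K^c}$, every basin $D(v)$ with $v\in\Lambda_{Kr}$ and diameter at least $Kr$ contains a box of radius $r$ lying in $\Lambda_{2Kr}$.*

*Proof.* Let $k$ be large, $\rho=k^br$ and $\varepsilon=k\rho$, where the constant $b$ is fixed below. Consider the $k$ disjoint grids
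$$X_j=\big((j\rho,0)+\varepsilon\mathbb Z^2\big)\cap\Lambda_{3k\varepsilon},\qquad 0\le j<k .$$
Outside an event of probability $Ck^5e^{-ck}$, the conclusion of Lemma 3 holds for each of them, and no $p_\varepsilon$-closed dual path of diameter at least $k\varepsilon$ meets $\Lambda_{2k\varepsilon+1}$.

Suppose $v\in\Lambda_{k\varepsilon}$ and $\operatorname{diam}D(v)\ge4k\varepsilon$. Take $x\in D(v)$ with $|x-v|\ge2k\varepsilon$. Let $\gamma$ be the part of the river from $x$ to $v$ after its last visit at distance $k\varepsilon$ from $v$. Every edge of $\gamma$ drains a basin of diameter at least $k\varepsilon$. If such an edge were $p_\varepsilon$-closed, the whole boundary of that basin would be closed, which we have excluded.

So $\gamma$ is open and meets every $Y(X_j)$. A vertex on the tree path between two points has one of them in its basin. Hence $D(v)$ contains a point of each $X_j$.

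The grids have at most $Ck^3$ points in all, at mutual distances at least $\rho$. The events $I(x;r,\rho/3)$ at these points are independent. For a suitable $b$, each fails with probability at most $k^{-3}$. The probability that $k$ or more of them fail is at most $(C/k)^k$. Otherwise one of them occurs at a grid point $x\in D(v)$. The basin given by Lemma 1 meets $D(v)$ and has smaller diameter, so $\Lambda_r(x)\subset D(v)$.

Finally take $k=(K/10)^{1/(b+2)}$, so that $k\varepsilon\le Kr/10$, and cover $\Lambda_{Kr}$ by at most $CK^2$ boxes of radius $k\varepsilon$. For bounded $K$ the lemma holds by the choice of $C$. ∎

We now relate the order of a basin to its size. Being a basin is not a local property, so we replace it by one that is. Call a finite rooted subtree of the lattice *sealed* if each of its edges is the lightest lattice edge leaving the branch above that edge. Every basin is sealed, and every sealed tree is contained in $T$. Whether a given tree is sealed depends only on the weights of the edges that touch it.

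Let $s(B)$ be the largest order of a sealed tree with vertices in $B$. By (O2),
$$D\subset B\ \Rightarrow\ \operatorname{ord}D\le s(B),\qquad\quad D\supset B\ \Rightarrow\ \operatorname{ord}D\ge s(B)-1 \tag{2}$$
for every basin $D$. Define the nondecreasing function
$$\nu(L)=\max\{n:\ P(s(\Lambda_L)\ge n)\ge1/2\}.$$

**Lemma 5.** *The probability that $\Lambda_L$ contains $36k$ disjoint basins of order greater than $\nu(L)$ is at most $2^{-k}$.*

*Proof.* The adjacency graph of disjoint connected sets is planar and so can be coloured with six colours. Hence $6k$ of the basins are pairwise non-adjacent. In the square model their sealing conditions involve disjoint sets of labels.

In the triangular model two of these basins may still have a common neighbour. The neighbours of a vertex form a hexagon, so at most three of the chosen basins touch any vertex. Contract the basins to points, and replace each common neighbour by an edge or a triangle on the basins it touches. The resulting graph is planar. A second colouring leaves $k$ basins whose sealing conditions involve disjoint sets of labels.

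Thus the event $s(\Lambda_L)>\nu(L)$, whose probability is less than $1/2$, occurs $k$ times disjointly. Apply BKR. ∎

**Lemma 6.** *Let $L\ge1$ and $K\ge2$. With probability at least $1-Ce^{-K^c}$, every $v\in\Lambda_{KL}$ satisfies the following.*

*(a) If $\operatorname{diam}D(v)\ge KL$, then $D(v)$ contains a box of radius $L$ and $\operatorname{ord}(v)\ge\nu(L)-1$.*

*(b) If $\operatorname{diam}D(v)\le KL$, then $\operatorname{ord}(v)\le\nu(L)+C\log K$.*

*Proof.* We may assume that $K$ is large.

(a) By Lemma 4, $D(v)$ contains a box of radius $\sqrt K L$ inside $\Lambda_{2KL}$. Tile the lattice by boxes of radius $L+1$. Independently for each tile, its central box of radius $L$ has $s\ge\nu(L)$ with probability at least $1/2$. A box of radius $\sqrt KL$ contains a square array of $cK$ tiles, and there are at most $CK^2$ such arrays in $\Lambda_{2KL}$. Outside an event of probability $CK^22^{-cK}$, every array has a successful tile. Now use (2).

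(b) If $\operatorname{ord}(v)\ge\nu(L)+1+j$, then by (O1) $\Lambda_{2KL}$ contains $2^j$ disjoint basins of order $\nu(L)+1$. Each one of diameter at most $L/2$ lies in one of $CK^2$ fixed boxes of radius $L$. By Lemma 5 there are at most $CK^3$ of these, outside an event of probability $CK^22^{-K}$.

Suppose $L\ge2K$. By Lemma 4 and a union bound, each of the remaining basins contains a box of radius $L/(2K)$, so there are at most $CK^4$ of them. If $L<2K$, the whole region has at most $CK^4$ vertices. In both cases $2^j\le CK^4$. ∎

**Lemma 7.** *For $K\ge2$ we have $\nu(KL)\le\nu(L)+C\log K$. There is a constant $C_0$ such that, with probability at least $0.9$, the box $\Lambda_{C_0L}$ contains a basin of order at least $\nu(L)+1$. In particular $\nu(C_0L)\ge\nu(L)+1$.*

*Proof.* For the first claim we may take $K$ large. By Lemmas 1 and 6, with probability at least $0.8$ there is a basin between $\Lambda_{KL}$ and $\Lambda_{K^2L}$ of order at most $\nu(L)+C\log K$. The claim follows from (2).

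For the second claim take four boxes, each containing ten disjoint boxes of radius $L+1$. Each of the four has $s\ge\nu(L)$ with probability at least $1-2^{-10}$. Place them in two pairs, with distances which are suitable constant multiples of $L$. Seven applications of Lemma 1, each with probability at least $0.99$, then give the following basins in $\Lambda_{C_0L}$: four disjoint basins containing the four boxes, two disjoint basins each containing one pair, and one basin containing both of these. By (2) and (O1) the last has order at least $\nu(L)-1+2$. ∎

Let $\ell_n$ be the least $L\ge1$ with $\nu(L)\ge n$. Lemma 7 gives $n\le\nu(\ell_n)\le n+C$ and
$$c\,e^{cj}\le\ell_{n+j}/\ell_n\le Ce^{Cj}. \tag{3}$$
The next lemma shows that a definite part of the area is lost to unequal confluences and side tributaries.

**Lemma 8.** *For all large $n$, $\ \ell_n^2\ge(2+c)^n$.*

*Proof.* Put $a_i=|\Lambda_{4^i}|$. Let $G_i(x)$ be the intersection of the events $I(x;1.05^m4^i,1.05^{m+1}4^i)$ over $0\le m\le13$. For $i\ge i_0$ these events are independent in $i$ and have probability at least $c$, by (P1). By Lemma 1, on $G_i(x)$,
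$$\text{for each }t\in[a_i,3a_i]\text{ some basin containing }x\text{ has area in }[t,1.5t]. \tag{4}$$

Call $x$ *good* if $G_i(x)$ occurs for at least $c_1n$ indices $i\in[i_0,n/5]$. For small $c_1$ this fails with probability at most $e^{-c_2n}$. By Lemma 7 and Markov's inequality, there is a configuration in which $\Lambda_{C_0\ell_n}$ contains a basin $D$ of order $n$ and at most $C\ell_n^2e^{-c_2n}$ vertices that are not good.

Inside $D$ choose two disjoint basins of order $n-1$. Inside each of them choose two of order $n-2$, and continue down to $2^{n-1}$ single sources. If fewer than half of these sources are good, then $2^{n-2}\le C\ell_n^2e^{-c_2n}$ and the lemma follows. Assume that at least half are good.

When a chosen basin $B$ is split into $B',B''$, put
$$g(B)=\log\frac{|B|}{2\sqrt{|B'||B''|}}\ \ge\ -\tfrac12\log\big(4q(1-q)\big)\ \ge 0,\qquad q=\frac{|B'|}{|B|}.$$
Each chosen source $x$ has a chain $\{x\}=B_1\subset\dots\subset B_n=D$ of chosen basins. Averaging $\sum_j\log(|B_{j+1}|/|B_j|)$ over the chosen sources gives
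$$\log|D|=(n-1)\log2+\operatorname{mean}_x\sum_{j=2}^ng(B_j). \tag{5}$$

Suppose $G_i(x)$ occurs with $i_0\le i\le n/5$. Then $2a_i\le2^{n-1}\le|D|$, so there is a $j$ with $|B_j|<2a_i\le|B_{j+1}|$. We claim that one of the two parts of $B_{j+1}$ has area less than $0.49|B_{j+1}|$.

Suppose not. A basin between $B_j$ and $B_{j+1}$ either contains the other part or avoids it. Its area is therefore at least $0.98|B_{j+1}|$ or at most $0.51|B_{j+1}|$. But $t=0.52|B_{j+1}|$ lies in $[a_i,3a_i]$, so (4) gives such a basin with area between $0.52|B_{j+1}|$ and $0.78|B_{j+1}|$. This contradiction proves the claim, and hence $g(B_{j+1})\ge c$.

If the same $j$ serves $m\ge2$ indices $i$, then $|B_j|/|B_{j+1}|\le15^{-(m-1)}$, and so $g(B_{j+1})\ge cm$. The sum in (5) is thus at least $cn$ for every good source. Since $|D|\le C\ell_n^2$, the lemma follows. ∎

*Proof of Theorem 1.* Take $K=n^b$, with $b$ so large that the error in Lemma 6 is at most $Ce^{-n^2}$. Apply that lemma with $L=\ell_{n+2}$, and again with $L=\ell_n/K^{b'}$. By (3), the constant $b'$ can be chosen so that the bound in (b) is less than $n$ in the second application. Outside an event of probability $Ce^{-n^2}$ we obtain
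$$\begin{aligned}\operatorname{ord}(0)\le n&\ \Rightarrow\ \operatorname{diam}D(0)\le n^C\ell_n,\\ \operatorname{ord}(0)\ge n&\ \Rightarrow\ D(0)\text{ contains a box of radius }n^{-C}\ell_n .\end{aligned} \tag{6}$$

Basins of distinct mouths of order $n$ are disjoint. Translation invariance shows that $N_nA_n$ is the probability that $0$ belongs to one of them, so $N_nA_n\le1$. By Lemma 7, $\Lambda_{C_0\ell_n}$ contains a mouth of order $n$ with probability at least $0.9$. Hence $N_n\ge c\ell_n^{-2}$, which is much larger than $e^{-n^2}$. Then (6) gives $A_n\ge n^{-C}\ell_n^2$. Altogether
$$c\,\ell_n^{-2}\le N_n\le n^C\ell_n^{-2},\qquad n^{-C}\ell_n^2\le A_n\le C\ell_n^2 . \tag{7}$$
Together with (3) and Lemma 8, this proves the first assertions.

Orders tend to infinity along every river, so all streams are finite. Translation invariance then gives $N_n\lambda_n=P(\operatorname{ord}(0)=n)$. By (6),
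$$\pi(n^C\ell_n)-Ce^{-n^2}\le P(\operatorname{ord}(0)\ge n)\le\pi(n^{-C}\ell_n)+Ce^{-n^2}.$$
The function $\pi$ is monotone and at least $c/r$. With (3) this implies
$$\limsup_{n\to\infty}\frac{\log P(\operatorname{ord}(0)\ge n)}{\log\ell_n}=d-2 .$$
The upper limit is the same for $P(\operatorname{ord}(0)=n)$. Indeed, by (3), a bound $\ell_k^{-\sigma}$ with $\sigma>0$ sums over $k\ge n$ to at most $C\ell_n^{-\sigma}$. Using (7) we obtain the formula for $\lambda_n$.

Finally, area at least $a$ forces diameter at least $\sqrt a-1$. Conversely, by Lemma 4, diameter at least $\sqrt a(\log a)^C$ forces area at least $a$, outside an event of probability $Ce^{-(\log a)^2}$. This gives the last formula. ∎

It remains to show that $\nu(L)/\log L$ converges. Only here is the scaling limit used. Let $\mathcal F_\ell$ be the collection of all subtrees of $T$ spanned by four vertices, scaled by $1/\ell$.

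We recall the metric on such trees [9]. Two trees of the same combinatorial type are compared in the uniform spherical distance, minimized over reparametrizations. Different types are glued along trees with a collapsed link. The distance in general is the infimum of the lengths of chains of such comparisons. The statement we need is the following.

**(S)** *As $\ell\to\infty$, $\mathcal F_\ell$ converges in law for the associated Hausdorff metric.*

For the triangular model, (S) is part of the main theorem of [10], after a linear change of coordinates. For the square model it was conjectured in [9].

Let $X=\ell\mathbb Z^2\cap\Lambda_{M\ell}$, and let $H(\ell,M)$ be the order of $Y(X)$ rooted at $0$.

**Lemma 9.** *Assume (S) and fix $M$. For all sufficiently large $\ell,\ell'$ there is a coupling in which $H(\ell,M)=H(\ell',M)$ with probability at least $0.9$.*

*Proof.* The four triples among four vertices of a tree have at most two distinct medians. Call the path between these the *bridge*. A bridge of positive length splits the four vertices into two pairs. We first show that
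$$\lim_{\kappa\to0}\limsup_{\ell\to\infty}P(\text{some four points of }X\text{ have a bridge of diameter}\le\kappa\ell)=0. \tag{8}$$

Fix $\eta>0$. By Lemma 1, choose $B$ so that $Y(X)\subset\Lambda_{B\ell}$ with probability at least $1-\eta$. By (P2), choose $\varepsilon=\beta\ell$ with $\beta$ so small that, with probability at least $1-\eta$, no $p_\varepsilon$-closed dual path of diameter at least $\ell/8$ meets $\Lambda_{B\ell+1}$.

Suppose both events occur and $x_1,\dots,x_4$ have a bridge of diameter at most $\kappa\ell$, with $\kappa\le1/16$. After renumbering, $x_4$ is at distance at least $7\ell/16$ from the median $z$ of the other three. Put $y=Y(\{x_1,x_2,x_3\})$. The tree path from $x_4$ to $y$ ends on the bridge. So it has a piece, disjoint from $y$, which crosses $\Lambda_{\ell/4}(z)\setminus\Lambda_{\kappa\ell+1}(z)$.

Each edge of this piece drains a basin containing either $x_4$ or all of $x_1,x_2,x_3$. That basin has diameter at least $\ell/8$, so the edge is $p_\varepsilon$-open. The point $z$ is determined by $y$. By Lemma 2 and (P2), an open crossing avoiding $y$ has probability at most $C(\kappa/\beta)^c$ for large $\ell$. There are boundedly many quadruples, and (8) follows.

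Now scale the two trees by $1/\ell$ and $1/\ell'$, so that their grids coincide. Choose $\kappa$ by (8), choose $B$ as above, and then choose $\delta<\kappa/4$ small. By Lemma 1 and (S), the trees can be coupled so that all of the following hold with probability at least $0.9$.

1. In the first tree, the grid spans a subtree of $\Lambda_B$ and all its bridges have diameter greater than $\kappa$.
2. In both trees, each grid point $x$ has a basin between $\Lambda_\delta(x)$ and $\Lambda_{1/3}(x)$.
3. Every subtree of the first tree spanned by four grid points is joined to a member of $\mathcal F_{\ell'}$ by a chain of total displacement less than $\delta$.

For item 3 we use the equivalence of the spherical and Euclidean metrics on bounded sets.

Along a chain in item 3, the leaves move by less than $\delta$ and the diameter of the bridge changes by less than $2\delta$. The bridge therefore never collapses, and the pairing of the leaves is preserved. By item 2, moving the four leaves back to the grid points within the second tree does not change their pairing. Item 2 also shows that the grid points are exactly the leaves of both spanned trees.

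A tree with labelled leaves is determined, up to vertices of degree two, by the pairings of its quadruples [16]. The two spanned trees therefore have the same order. ∎

**Lemma 10.** *For all large $M$ and all $\ell\ge M$, with probability at least $0.9$,*
$$\big|H(\ell,M)-\big(\nu(M\ell)-\nu(\ell)\big)\big|\le C\log\log M .$$

*Proof.* Take $K=(\log M)^b$, with $b$ so large that the error in Lemma 6 is at most $Ce^{-(\log M)^2}$. Apply Lemmas 6 and 7 with a union bound over at most $C(K^2M)^2$ boxes. With probability tending to one as $M\to\infty$, uniformly in $\ell$, every $u\in\Lambda_{KM\ell}$ satisfies:

- if $\operatorname{diam}D(u)\ge\ell$, then $\operatorname{ord}(u)\ge\nu(\ell)-C\log K$;
- if $\operatorname{diam}D(u)\ge K\ell$, then $D(u)$ contains a point of $\ell\mathbb Z^2$;
- if $\operatorname{diam}D(u)\le K\ell$, then $\operatorname{ord}(u)\le\nu(\ell)+C\log K$.

By Lemmas 1, 6 and 7, again with probability tending to one, there are basins
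$$\Lambda_{M\ell/K}\subset D_1\subset\Lambda_{M\ell}\subset D_2\subset\Lambda_{KM\ell}$$
with $\operatorname{ord}D_1\ge\nu(M\ell)-C\log K$ and $\operatorname{ord}D_2\le\nu(M\ell)+C\log K$.

For the upper bound on $H$, let $t'=\{u\in D_2:\operatorname{diam}D(u)\ge\ell\}$. By (O3),
$$\operatorname{ord}t'\le\nu(M\ell)-\nu(\ell)+C\log K .$$
Add to $t'$ the rivers that run into it from the points of $X$. A basin of diameter less than $\ell$ contains at most one point of $X$, so the added branches are paths. The enlarged tree contains $Y(X)$. By (O2) and (O3), $H\le\operatorname{ord}t'+2$.

For the lower bound, let $t''=\{u\in D_1:D(u)\cap X\ne\emptyset\}$. This is a subtree of $Y(X)$ with a path added at its root, so $\operatorname{ord}t''\le H+1$ by (O2). A branch of $D_1$ disjoint from $t''$ contains no point of $\ell\mathbb Z^2$. It therefore has diameter less than $K\ell$ and order at most $\nu(\ell)+C\log K$. By (O3),
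$$\nu(M\ell)-C\log K\le\operatorname{ord}D_1\le H+1+\nu(\ell)+C\log K .$$
Since $\log K=b\log\log M$, the lemma follows. ∎

*Proof of Theorem 2.* Fix a large $M$ and put $\Delta(\ell)=\nu(M\ell)-\nu(\ell)$. For large $\ell,\ell'$, the event of Lemma 9 and the two corresponding events of Lemma 10 occur together with probability at least $0.7$. Since $\Delta$ is not random,
$$|\Delta(\ell)-\Delta(\ell')|\le C\log\log M$$
for all large $\ell,\ell'$. Sum $\Delta$ along a sequence $\ell,M\ell,M^2\ell,\dots$ and use the monotonicity of $\nu$. This gives
$$\limsup_{L\to\infty}\frac{\nu(L)}{\log L}-\liminf_{L\to\infty}\frac{\nu(L)}{\log L}\le\frac{C\log\log M}{\log M}.$$
Letting $M\to\infty$, we see that $\nu(L)/\log L$ has a limit $\theta$. By Lemma 7, $0<\theta<\infty$. Thus $\ell_n^2=R^{n+o(n)}$ with $R=e^{2/\theta}$, and $R>2$ by Lemma 8. The limits of $N_n^{-1/n}$ and $A_n^{1/n}$ follow from (7). The statement about $\lambda_n$ follows from Theorem 1. ∎

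To summarize, on both lattices the Strahler order of a basin is fixed by its size, up to the small errors in (6). This yields the scaling relations between stream numbers, lengths and areas which were tested numerically in [7]. When the tree has a scaling limit, the order gained over a fixed range of scales is nearly the same at all large scales, and Horton's law follows. The law is thus proved for the triangular model, while for the square model it remains conditional on (S). We have not shown that the successive ratios $N_n/N_{n+1}$ converge or that the upper limit defining $d$ is a limit, and the value of $R$ is not determined.

**References**

[1] A. N. Strahler, Trans. Am. Geophys. Union **38**, 913 (1957).

[2] R. E. Horton, Geol. Soc. Am. Bull. **56**, 275 (1945).

[3] P. La Barbera and R. Rosso, Water Resour. Res. **25**, 735 (1989); D. G. Tarboton, R. L. Bras and I. Rodriguez-Iturbe, Water Resour. Res. **26**, 2243 (1990).

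[4] P. S. Dodds and D. H. Rothman, Phys. Rev. E **59**, 4865 (1999).

[5] Y. Kovchegov and I. Zaliapin, Probab. Surveys **17**, 1 (2020), arXiv:1905.02629.

[6] R. Roy, K. Saha and A. Sarkar, Ann. Appl. Probab. **26**, 1807 (2016).

[7] S. S. Manna and B. Subramanian, Phys. Rev. Lett. **76**, 3460 (1996).

[8] M. Cieplak, A. Giacometti, A. Maritan, A. Rinaldo, I. Rodriguez-Iturbe and J. R. Banavar, J. Stat. Phys. **91**, 1 (1998).

[9] M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson, Random Struct. Algorithms **15**, 319 (1999).

[10] C. Garban, G. Pete and O. Schramm, Ann. Probab. **46**, 3501 (2018), arXiv:1309.0269.

[11] J. T. Chayes, L. Chayes and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985); K. S. Alexander and S. A. Molchanov, J. Stat. Phys. **77**, 627 (1994); K. S. Alexander, Ann. Probab. **23**, 87 (1995).

[12] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

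[13] P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[14] D. Reimer, Combin. Probab. Comput. **9**, 27 (2000); R. Arratia, S. Garibaldi and A. W. Hales, Bernoulli **24**, 433 (2018).

[15] O. Schramm, Israel J. Math. **118**, 221 (2000).

[16] C. Semple and M. Steel, *Phylogenetics* (Oxford University Press, Oxford, 2003), Chap. 6.
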